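\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Hs}{\mathcal{H}^s}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inrad}{inrad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[A short proof of the hitting theorem]{A short proof of the hitting theorem for random covering sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the set $E$ of points of $\T^d$ lying in infinitely many of a sequence of independently and uniformly translated ball-like sets, and let $\alpha$ be its almost sure Hausdorff dimension. Li and Suomala proved that every analytic set $F$ with $\dim_H(F)>d-\alpha$ is almost surely hit by $E$. We give a short proof which uses only the second Borel--Cantelli lemma and the definitions of Hausdorff measure and of an analytic set. It needs no compact subset of $F$, no second moment estimate and no choice of scales.
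\end{abstract}

\maketitle

\section{Introduction}

Fix sets $g_1,g_2,\ldots$ in the torus $\T^d=\mathbb{R}^d/\mathbb{Z}^d$, with diameters $l_n>0$. Choose points $\xi_1,\xi_2,\ldots$ independently according to the Lebesgue measure $\Leb$ on $\T^d$, and put $G_n=g_n+\xi_n$. The associated random covering set is
\[
E=\{x\in\T^d : x\in G_n\text{ for infinitely many }n\}.
\]
Except in Proposition \ref{prop:criterion}, the sets $g_n$ are either balls or ball-like. The latter means that
\begin{equation}\label{eq:balllike}
\frac{\log\inrad(g_n)}{\log l_n}\longrightarrow 1\qquad(n\to\infty),
\end{equation}
where $\inrad(g_n)$ is the supremum of the radii of the balls contained in $g_n$. Define
\begin{equation}\label{eq:alpha}
\alpha=\sup\Big\{0\le t\le d:\sum_{n=1}^\infty l_n^t=\infty\Big\}.
\end{equation}
Then $\dim_H(E)=\alpha$ almost surely (see \cite{FW,Dur,JJKLS}), although we only use the definition \eqref{eq:alpha}.

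On the circle, Li, Shieh and Xiao \cite{LSX} showed that $E$ almost surely misses an analytic set whose packing dimension is below $1-\alpha$. Under a regularity condition on $(l_n)$, they also showed that $E$ almost surely hits an analytic set whose packing dimension is above $1-\alpha$. Li and Suomala \cite{LS} found that the second statement fails for general $(l_n)$, and that it becomes true when Hausdorff dimension is used. The purpose of this note is to give a simpler proof of their result \cite[Theorem 1.1]{LS}.

\begin{theorem}[Li and Suomala]\label{thm:main}
Let $F\subset\T^d$ be analytic and suppose that $\dim_H(F)>d-\alpha$. Then, with probability one, $E\cap F\neq\emptyset$.
\end{theorem}

The proof in \cite{LS} first passes to a closed subset of $F$ of positive Hausdorff measure. It then builds nested random dyadic cubes along an inductively chosen sequence of scales, using Chebyshev's inequality, and ends with the zero-one law. Other approaches have appeared since. Bugeaud and Durand \cite{BD} treated compact subsets of the circle, allowing general gauge functions and weakly dependent centres. J\"arvenp\"a\"a, Myllyoja and Seuret \cite{JMS} recovered the theorem for balls in the unit cube by means of an operator on compact sets and weak convergence of random measures.

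The argument closest to ours is the Baire category method used for limsup random fractals by Khoshnevisan, Peres and Xiao \cite{KPX}. It was applied directly to random balls in \cite{JJKLSX}, for packing dimension, and Hu, Li and Xiao \cite{HLX} used it to extend Theorem \ref{thm:main} to exponentially mixing centres. It has four steps:
\begin{enumerate}
\item extract from $F$ a compact set of large dimension;
\item trim this set so that all its nonempty relatively open subsets are large;
\item show that each such subset meets infinitely many balls, by grouping the balls according to size and estimating second moments;
\item apply Baire's theorem.
\end{enumerate}
Step (1) is short only because it is a citation. It rests on the theorem of Davies \cite{Dav} (see also \cite{How}) that an analytic set of positive Hausdorff measure contains a compact set of positive measure, which is much deeper than the remaining steps.

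Our proof omits step (1) altogether. We write $F$ as a continuous image of $\N^\N$ and construct a point of $E\cap F$ by choosing longer and longer initial segments of its parameter. This choice does the work of steps (2) and (4), and the limit automatically lies in $F$. Step (3) is reduced to the second Borel--Cantelli lemma, applied to the individual balls.

The same argument gives an exact criterion, which is not needed for Theorem \ref{thm:main}. Call a set $A\subset\T^d$ \emph{thin} if $\sum_n\Leb(A-g_n)<\infty$, where $A-g_n=\{a-b:a\in A,\ b\in g_n\}$.

\begin{prop}\label{prop:criterion}
Let the $g_n$ be arbitrary open sets and let $F\subset\T^d$ be analytic. If $F$ is a countable union of thin sets, then $E\cap F=\emptyset$ almost surely. Otherwise $E\cap F\ne\emptyset$ almost surely.
\end{prop}

Recall that the modified lower box dimension $\underline{\dim}_{MB}(F)$ is the infimum of $\sup_i\underline{\dim}_B(A_i)$ over all countable covers $(A_i)$ of $F$, where $\underline{\dim}_B$ is the lower box dimension. It is at least $\dim_H(F)$.

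\begin{cor}\label{cor:box}
Theorem \ref{thm:main} holds with $\underline{\dim}_{MB}(F)$ in place of $\dim_H(F)$.
\end{cor}

\begin{rem}
The ingredients of the proof are not new. Discarding the small pieces of an analytic set and then arguing in the parameter space is a classical device of descriptive set theory, familiar from the perfect set theorem and from Solecki's covering theorem \cite{Sol}. Divergence conditions like the one in Lemma \ref{lem:hit} occur in \cite{BD} and \cite{JMS}. For compact $F$, the paper \cite{JMS} already contains the analogue of Corollary \ref{cor:box}, as well as an exact hitting criterion expressed through a transfinite iteration. Our contribution is the combination of these ideas into a direct proof for analytic sets.
\end{rem}

\section{Proofs}

We write $B(x,r)$ for the open ball and $\Hs$ for the $s$-dimensional Hausdorff outer measure. For $r\le1/2$ we have $\Leb(B(x,r))=v_dr^d$, where $v_d>0$ depends only on $d$. A nonempty set is analytic if it is a continuous image of $\N^\N$ (see \cite[\S 14.A]{Kec}). A \emph{word} is a finite, possibly empty, sequence of natural numbers, and $[w]$ is the set of elements of $\N^\N$ beginning with the word $w$. There are countably many words.

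We first replace the sets $G_n$ by open balls. Put $r_n=\frac12\min\{1,l_n\}$ if the $g_n$ are balls, and $r_n=\frac12\min\{1,\inrad(g_n)\}$ in the ball-like case. Then $g_n$ contains an open ball of radius $r_n$. Deterministic shifts of the $\xi_n$ do not change their joint law, so we may assume that
\[
B_n:=B(\xi_n,r_n)\subset G_n .
\]
Moreover,
\begin{equation}\label{eq:div}
\sum_{n=1}^\infty r_n^t=\infty\qquad\text{for all }0<t<\alpha .
\end{equation}
Indeed, by \eqref{eq:alpha} there is $u>t$ with $\sum_n\min\{1,l_n\}^u=\infty$, and $(2r_n)^t\ge\min\{1,l_n\}^u$ for large $n$. This inequality is clear for balls and follows from \eqref{eq:balllike} for ball-like sets.

\begin{lemma}\label{lem:hit}
Let $d-\alpha<s<d$, and let $A\subset\T^d$ be any set with $\Hs(A)>0$. Then almost surely $B_n\cap A\neq\emptyset$ for infinitely many $n$.
\end{lemma}

\begin{proof}
There is $c>0$ such that $\sum_i\diam(U_i)^s\ge c$ for every countable cover $(U_i)$ of $A$. Otherwise $\Hs(A)=0$, since a cover with a small sum consists of sets of small diameter.

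For each $n$, fix a maximal family of disjoint open balls of radius $r_n$ centred in $A$, and let $N_n$ be their number. By maximality, the concentric balls of radius $2r_n$ cover $A$, so $N_n(4r_n)^s\ge c$. Hence $\xi_n$ falls in one of the $N_n$ disjoint balls with probability
\[
N_nv_dr_n^d\ge 4^{-s}c\,v_d\,r_n^{d-s}.
\]
When this happens, $B_n$ contains the centre of that ball, which is a point of $A$. These events are independent, and their probabilities have infinite sum by \eqref{eq:div}. By the second Borel--Cantelli lemma, almost surely infinitely many of them occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $s$ with $d-\alpha<s<\dim_H(F)$ and a continuous surjection $f\colon\N^\N\to F$, and write $F_w=f([w])$. Call a word $w$ \emph{good} if $\Hs(F_w)>0$. In particular, the empty word is good. Let
\[
S=\bigcup\{F_w: w\text{ is not good}\}.
\]
The union is countable, so $\Hs(S)=0$, and therefore $\Hs(F_w\setminus S)>0$ for every good $w$. Applying Lemma \ref{lem:hit} to these countably many deterministic sets, we find that almost surely
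\begin{equation}\label{eq:event}
\text{for every good $w$, infinitely many $B_n$ meet $F_w\setminus S$.}
\end{equation}

Fix an outcome satisfying \eqref{eq:event}. Let $w_0$ be the empty word and $n_0=0$. Given a good word $w_{k-1}$ and an integer $n_{k-1}$, use \eqref{eq:event} to choose $n_k>n_{k-1}$ and $x\in[w_{k-1}]$ with $f(x)\in B_{n_k}\setminus S$. Since $f$ is continuous and $B_{n_k}$ is open, $x$ has an initial segment $w_k$, longer than $w_{k-1}$, such that
\[
F_{w_k}\subset B_{n_k}.
\]
The word $w_k$ is good because $f(x)\in F_{w_k}\setminus S$, so the construction continues.

Each $w_k$ extends $w_{k-1}$, so there is $y\in\N^\N$ which begins with all of these words. The point $f(y)$ lies in $F$, and it lies in $B_{n_k}\subset G_{n_k}$ for every $k\ge1$. Thus $f(y)\in E\cap F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
The set $G_n$ meets a set $A$ exactly when $\xi_n$ belongs to the open set $A-g_n$. By the two Borel--Cantelli lemmas, the number of $G_n$ meeting $A$ is almost surely finite if $A$ is thin, and almost surely infinite if it is not. In particular, $E$ almost surely misses any given countable union of thin sets.

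Let $\mathcal I$ be the family of all countable unions of thin sets, and suppose that $F\notin\mathcal I$. Define $F_w$ as above, now call $w$ good if $F_w\notin\mathcal I$, and define $S$ accordingly. The empty word is good and $S\in\mathcal I$. For good $w$, the set $F_w\setminus S$ is not thin, since otherwise $F_w\in\mathcal I$. Hence \eqref{eq:event} holds almost surely with the open sets $G_n$ in place of $B_n$, and the construction following \eqref{eq:event} gives a point of $E\cap F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:box}]
We apply Proposition \ref{prop:criterion} to the open balls $B(0,r_n)$. Suppose that $\underline{\dim}_B(A)>s>d-\alpha$. By the definition of the lower box dimension, there is $c>0$ such that $\Leb(A-B(0,r))\ge cr^{d-s}$ for all $0<r\le1/2$. By \eqref{eq:div}, $A$ is not thin. So every thin set has lower box dimension at most $d-\alpha$, and a set $F$ with $\underline{\dim}_{MB}(F)>d-\alpha$ is not a countable union of thin sets. If such an $F$ is analytic, it almost surely meets $\limsup_nB_n\subset E$.
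\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} Y. Bugeaud and A. Durand, \emph{Metric Diophantine approximation on the middle-third Cantor set}, J. Eur. Math. Soc. 18 (2016), 1233--1272; arXiv:1305.6501.

\bibitem{Dav} R. O. Davies, \emph{Subsets of finite measure in analytic sets}, Indag. Math. 14 (1952), 488--489.

\bibitem{Dur} A. Durand, \emph{On randomly placed arcs on the circle}, in: Recent Developments in Fractals and Related Fields, Birkh\"auser, Boston, 2010, 343--351.

\bibitem{FW} A.-H. Fan and J. Wu, \emph{On the covering by small random intervals}, Ann. Inst. H. Poincar\'e Probab. Statist. 40 (2004), 125--131.

\bibitem{How} J. D. Howroyd, \emph{On dimension and on the existence of sets of finite positive Hausdorff measure}, Proc. London Math. Soc. (3) 70 (1995), 581--604.

\bibitem{HLX} Z.-N. Hu, B. Li and Y. Xiao, \emph{On the intersection of dynamical covering sets with fractals}, arXiv:2105.05410.

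\bibitem{JJKLS} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, H. Koivusalo, B. Li and V. Suomala, \emph{Hausdorff dimension of affine random covering sets in torus}, Ann. Inst. H. Poincar\'e Probab. Statist. 50 (2014), 1371--1384.

\bibitem{JJKLSX} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, H. Koivusalo, B. Li, V. Suomala and Y. Xiao, \emph{Hitting probabilities of random covering sets in tori and metric spaces}, Electron. J. Probab. 22 (2017), paper no. 1, 1--18.

\bibitem{JMS} E. J\"arvenp\"a\"a, M. Myllyoja and S. Seuret, \emph{Hitting probabilities and the Ekstr\"om--Persson conjecture}, arXiv:2506.10448.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{KPX} D. Khoshnevisan, Y. Peres and Y. Xiao, \emph{Limsup random fractals}, Electron. J. Probab. 5 (2000), 1--24.

\bibitem{LSX} B. Li, N.-R. Shieh and Y. Xiao, \emph{Hitting probabilities of the random covering sets}, Contemp. Math. 601 (2013), 307--323.

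\bibitem{LS} B. Li and V. Suomala, \emph{A note on the hitting probabilities of random covering sets}, Ann. Acad. Sci. Fenn. Math. 39 (2014), 625--633; arXiv:1307.2819.

\bibitem{Sol} S. Solecki, \emph{Covering analytic sets by families of closed sets}, J. Symbolic Logic 59 (1994), 1022--1031.

\end{thebibliography}

\end{document}
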